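\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\def\cP{\mathcal P}
\def\ZZ{\mathbb Z}
\def\one{\mathbf 1}
\DeclareMathOperator{\Exp}{\mathbb E}
\DeclareMathOperator{\Pp}{\mathbb P}
\DeclareMathOperator{\diam}{diam}

\title{Embedding Bounded Genus Graphs into Planar Subgraphs\\ Using Low Diameter Graph Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
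We prove that every weighted graph of Euler genus $g$ has a random planar spanning subgraph in which each distance grows by a factor of $O(\log g\log\log g)$ in expectation. This answers a question of Borradaile, Lee and Sidiropoulos, and the bound is optimal up to the $\log\log g$ factor. The subgraph can be sampled in polynomial time without a drawing of the graph. More generally, let $\cP$ be a proper minor-closed class whose excluded minors are $2$-connected. A graph with no $k$ disjoint subgraphs outside $\cP$ has a random spanning subgraph in $\cP$ with distortion $O_{\cP}(\log k\log\log k)$.

The proof builds on the rounding method of Alev and Lau for Unique Games, which removes all inconsistent cycles by deleting heavy edges and applying a low diameter decomposition. We run this method on homologically nontrivial cycles, at a scale set by the distance to $\mathrm{poly}(g)$ terminals. The terminals are placed so that the loss of the method becomes a constant, and what remains is a low stretch spanning tree problem on the terminals.
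\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with positive edge lengths $\ell$, and let $d_G$ be its shortest path metric. A \emph{stochastic embedding} of $G$ with \emph{distortion} $\alpha$ is a random weighted graph $H$, with $V\subseteq V(H)$, such that for all $u,v\in V$,
\[
d_H(u,v)\ge d_G(u,v)\ \text{ always},\qquad \Exp[d_H(u,v)]\le \alpha\cdot d_G(u,v).
\]
It is an embedding \emph{into subgraphs} if $H$ is always a spanning subgraph of $G$ with the original lengths. The first condition then holds automatically. By the triangle inequality, the second condition only has to be checked on edges, in the form $\Exp[d_H(u,v)]\le\alpha\cdot\ell(uv)$.

Stochastic embeddings reduce optimization problems on $G$ to problems on simpler graphs. For graphs on surfaces, the natural simpler graphs are the planar ones, and the following question was posed in~\cite[Section 4]{BLS}.

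\begin{question}[Borradaile, Lee and Sidiropoulos]\label{q:bls}
Do graphs of bounded genus have stochastic embeddings of constant distortion into their planar subgraphs?
\end{question}

The problem is well understood when $H$ need not be a subgraph. Indyk and Sidiropoulos~\cite{IS} embedded graphs of genus $g$ into planar graphs with distortion $2^{O(g)}$. Borradaile, Lee and Sidiropoulos~\cite{BLS} improved this to $O(g^2)$ and proved a lower bound of $\Omega(\log g)$. Sidiropoulos~\cite{Sid} obtained the optimal bound $O(\log g)$, and Makarychev and Sidiropoulos~\cite{MS} removed the need for a drawing of the input. The planar graphs in these constructions contain vertices or edges that are not present in $G$.

Embeddings into subgraphs have been studied mainly for trees. Alon, Karp, Peleg and West~\cite{AKPW} introduced low stretch spanning trees, Elkin, Emek, Spielman and Teng~\cite{EEST} gave the first polylogarithmic bound, and Abraham and Neiman~\cite{AN} achieved $O(\log n\log\log n)$ for graphs on $n$ vertices. Since trees are planar, this bound applies to Question~\ref{q:bls}. But spanning trees need distortion $\Omega(\log n)$ already on planar grids~\cite{AKPW}. We know of no earlier bound for planar subgraphs that depends on the genus alone, even for the torus.

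Our starting point is an algorithm of Alev and Lau~\cite{AL} for linear Unique Games. They round a fractional transversal of the inconsistent cycles by deleting the heavy edges and decomposing the constraint graph itself into clusters of small diameter. A shortcutting argument shows that no cluster contains an inconsistent cycle. Homology classes on a surface add along cycles just as linear constraints do, so the same procedure can cut an embedded graph into planar clusters. We show how to choose the fractional solution, and how to reconnect the clusters, so that distances are preserved.

\subsection{Our Results}

We use the Euler genus, so non-orientable surfaces are included. Inside asymptotic notation, every logarithm is taken to be at least $1$. The first theorem answers Question~\ref{q:bls}.

\begin{theorem}\label{thm:genus}
Every connected weighted graph of Euler genus at most $g$ has a stochastic embedding into its planar subgraphs with distortion $O(\log g\log\log g)$. Given the graph and $g$, the subgraph can be sampled in polynomial time.
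\end{theorem}

This falls short of the $\Omega(\log g)$ lower bound by a factor of $\log\log g$. That factor comes only from one call to the spanning tree theorem of~\cite{AN}, on a graph with $\mathrm{poly}(g)$ vertices. An $O(\log n)$ bound for spanning trees would make Theorem~\ref{thm:genus} tight.

By the duality between distances and capacities~\cite{Racke,AF}, planar subgraphs also approximate all cuts.

\begin{corollary}\label{cor:cuts}
Let $G$ be a connected graph of Euler genus at most $g$ with positive edge capacities $c$. There is a random planar subgraph $H$ with capacities $c_H$ such that every cut has at least as much capacity in $H$ as in $G$, and $\Exp[c_H(e)]\le O(\log g\log\log g)\cdot c(e)$ for every edge $e$.
\end{corollary}

The second theorem does not assume a surface. A proper minor-closed class $\cP$ is called \emph{addable} if all its excluded minors are $2$-connected. Such a class contains all forests, and it contains a graph whenever it contains all blocks of that graph. Examples are forests, planar graphs, graphs of treewidth at most $w$ for $w\ge1$, and $K_h$-minor free graphs for $h\ge3$.

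\begin{theorem}\label{thm:general}
Let $\cP$ be an addable class with $K_h\notin\cP$. Let $G$ be a connected weighted graph that does not have $k$ pairwise vertex-disjoint subgraphs outside $\cP$. Then $G$ has stochastic embeddings
\begin{enumerate}
\item into its subgraphs that belong to $\cP$, with distortion $O(h^2\log(kh)\log\log(kh))$, and
\item into arbitrary graphs of $\cP$, with distortion $O(h^2\log(kh))$.
\end{enumerate}
For fixed $\cP$, both can be sampled in polynomial time given $G$ and $k$.
\end{theorem}

For each fixed $\cP$ the second bound is optimal (Proposition~\ref{prop:lower}). The hypothesis does not imply that few vertices can be deleted to reach $\cP$, because the Erd\H{o}s--P\'osa property fails for non-planar minors~\cite{RS5}. For example, a large projective grid has no two disjoint non-planar subgraphs, but many of its vertices must be deleted to make it planar.

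\subsection{Related Work}

The embeddings of~\cite{BLS,Sid} choose a subgraph along which the surface can be cut open, embed that subgraph into a random tree, and attach the rest with the peeling lemma of Lee and Sidiropoulos~\cite{LS}. Our proof has a similar outline, with a small set of terminals in place of the cut graph.

The closest relative of our attaching step is the connected zero-extension of Englert et al.~\cite{EGKRTT}. They grow connected cells around terminals by repeatedly sampling low diameter decompositions, and we borrow this idea. We need two further properties: each cell must have a planar spanning subgraph, and the route to the terminal inside that subgraph must be short.

The shortcutting argument of~\cite{AL} is a metric use of Thomassen's three-path condition~\cite{Tho}. On surfaces we place the terminals along a greedy homology basis, as studied by Erickson and Whittlesey~\cite{EW}. In general graphs we use the cop decomposition of Andreae~\cite{And} and Abraham et al.~\cite{AGGNT}. The way we bound the number of terminals follows the argument of van den Heuvel et al.~\cite{HOQRS} for strong colouring numbers, combined with a greedy selection in the style of Dvo\v{r}\'ak~\cite{Dvo}.

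\subsection{Organization}

Section~\ref{sec:tools} states the results that we use as black boxes. Section~\ref{sec:surfaces} constructs the embedding for graphs on surfaces, where the terminals are easy to describe. It also contains the proof overview and the rounding algorithm shared by both theorems. Section~\ref{sec:general} finds terminals without a drawing, and proves Theorem~\ref{thm:general} and the algorithmic part of Theorem~\ref{thm:genus}.

\section{Low Diameter Decompositions and Low Stretch Trees}\label{sec:tools}

For a connected subgraph $S$, we write $\diam(S)$ for its diameter measured inside $S$. For a vertex set $A$, we write $d_G(S,A)$ for the least distance in $G$ from a vertex of $S$ to a vertex of $A$.

The first tool is the strong diameter decomposition of Abraham et al. We state it in the edge separation form used in~\cite{AL}.

\begin{theorem}[\cite{AGGNT}]\label{thm:ldd}
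There are positive integers $D_r=O(r^2)$ with the following property. Given a weighted $K_r$-minor free graph and $\Delta>0$, one can sample in polynomial time a partition of its vertices such that every part induces a connected subgraph of diameter at most $\Delta$, and each edge $e$ has its ends in different parts with probability at most $D_r\cdot\ell(e)/\Delta$.
\end{theorem}

We also use two tree embeddings.

\begin{theorem}[\cite{AN}]\label{thm:an}
There is a non-decreasing function $\sigma(n)=O(\log n\log\log n)$, with $\sigma\ge1$, such that every connected weighted graph on $n$ vertices has a stochastic embedding into its spanning trees with distortion $\sigma(n)$. The tree can be sampled in polynomial time.
\end{theorem}

\begin{theorem}[\cite{FRT}]\label{thm:frt}
Every metric on $n$ points has a stochastic embedding into trees with distortion $O(\log n)$. The tree can be sampled in polynomial time.
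\end{theorem}

\section{Graphs on Surfaces}\label{sec:surfaces}

In this section $G$ is drawn on a closed connected surface $\Sigma$ of Euler genus at most $g$. The algorithm in Section~\ref{sec:rounding} and its analysis in Section~\ref{sec:analysis} do not use the drawing. We state them for any addable class, so that they can be reused in Section~\ref{sec:general}.

\subsection{Inconsistent Cycles and the Linear Program}\label{sec:lp}

Each cycle $C$ of $G$ has a class $[C]$ in $H_1(\Sigma;\ZZ_2)$, a vector space of dimension at most $g$. Choose cycles $C_1,\dots,C_m$ greedily: $C_j$ is a shortest cycle of $G$ whose class is not spanned by $[C_1],\dots,[C_{j-1}]$. The process stops with $m\le g$, and the lengths $\ell(C_j)$ are non-decreasing.

\begin{definition}
For $L>0$, a cycle is \emph{$L$-inconsistent} if its class is not in the span of $\{[C_j]:\ell(C_j)\le L\}$.
\end{definition}

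By the greedy choice, every $L$-inconsistent cycle is longer than $L$. In other words, $x_e=\ell(e)/L$ satisfies the constraints
\begin{equation}\label{eq:lp}
\sum_{e\in C}x_e\ge1\quad\text{for every $L$-inconsistent cycle $C$},\qquad x\ge0,
\end{equation}
of the inconsistent cycle transversal program in~\cite{AL}. We never solve this program. We only round these explicit solutions, with different values of $L$ in different parts of the graph.

The next lemma says what a transversal achieves.

\begin{lemma}\label{lem:planar}
Let $S$ be a connected subgraph of $G$ that has no $L$-inconsistent cycle and is vertex-disjoint from every $C_j$ with $\ell(C_j)\le L$. Then $S$ is planar.
\end{lemma}
\begin{proof}
Let $N$ be a closed regular neighborhood of $S$ in $\Sigma$. It is a compact connected surface, and $H_1(N;\ZZ_2)$ is generated by the cycles of $S$. Let $C$ and $C'$ be cycles of $S$, possibly equal. Their mod $2$ intersection number is the same in $N$ and in $\Sigma$, and in $\Sigma$ it depends only on $[C]$ and $[C']$. The class $[C']$ is a sum of classes $[C_j]$ with $\ell(C_j)\le L$, and $C$ is disjoint from these cycles. So the intersection number is $0$.

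Thus the mod $2$ intersection form of $N$ vanishes. The rank of this form is the Euler genus of $N$. Hence $N$ is a sphere with holes, and $S$ is planar.
\end{proof}

\subsection{Proof Overview}

Suppose we round~\eqref{eq:lp} once, with $L$ just below $\ell(C_1)$, and join the resulting planar clusters in a tree-like way. There are two problems. First, one small handle forces $L$ to be small. Edges far from that handle are then deleted too often, and their detours may be much longer than $L$. Second, the rounding deletes an edge with probability about $D\cdot x_e$, where $D$ grows with the genus. Even the best possible value, $D=\Theta(\log g)$, would multiply the stretch of the tree that joins the clusters.

We solve both problems with a set of terminals of the following kind.

\begin{definition}\label{def:guard}
Let $\Lambda$ be a positive integer. A non-empty set $A\subseteq V$ is a \emph{$\Lambda$-guard set} for a class $\cP$ if the following holds. Every connected subgraph $S$ whose diameter and edge lengths are all at most $\Lambda\cdot d_G(S,A)$ belongs to $\cP$.
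\end{definition}

Lemma~\ref{lem:main} gives a $\Lambda$-guard set for planar graphs with $O(\Lambda g)$ terminals. At distance about $t$ from $A$, we can therefore apply the rounding of~\cite{AL} with diameter $\Lambda t$. Taking $\Lambda$ proportional to $D$ cancels its loss, so an edge $e$ is deleted with probability only $O(\ell(e)/t)$. The clusters are now planar, so a second decomposition reduces their diameter to $O(t)$, again with constant loss. The price of a large $\Lambda$ is a larger $A$, and $|A|$ enters the distortion only inside logarithms.

Next we hang the clusters from the terminals by single edges, which preserves planarity. A shortest path to $A$ may cross very many clusters, so we cannot simply follow such paths. Instead we keep the clusters that are next to the part already attached, and we resample the rest. Each vertex then waits a constant number of rounds in expectation. Finally, a low stretch spanning tree connects the terminals.

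\subsection{Rounding Algorithm}\label{sec:rounding}

We call the vertices of $A$ \emph{terminals} and write $\delta(v)=d_G(v,A)$.

\begin{algo}\label{alg:round}
\emph{Input:} a connected weighted $K_r$-minor free graph $G$, an addable class $\cP$ with $K_h\notin\cP$, and an $8D_r$-guard set $A$ for $\cP$.
\emph{Output:} a spanning subgraph $H\in\cP$.
\begin{enumerate}
\item Choose $\theta\in[0,1)$ uniformly. For $i\in\ZZ$, let $t_i=2^{i+\theta}$ and $V_i=\{v:t_i\le\delta(v)<2t_i\}$. These \emph{layers} partition $V\setminus A$.
\item Process the non-empty layers independently. For the layer $V_i$, put $t=t_i$ and $U=V_i$, and repeat the following \emph{round} until $U$ is empty.
\begin{enumerate}
\item Let $G_U$ be $G[U]$ without its edges of length at least $4t$.
\item Partition $G_U$ by Theorem~\ref{thm:ldd} with $\Delta=8D_rt$.
\item Partition each cluster again by Theorem~\ref{thm:ldd}, now as a $K_h$-minor free graph and with $\Delta=8D_ht$. The subgraphs of $G_U$ induced by the resulting parts are the \emph{candidates}.
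\item A candidate becomes a \emph{piece} if $G$ has an edge of length at most $2t$ from it to a vertex $y\notin U$ with $\delta(y)<2t$. Fix one such edge as the \emph{link} of the piece. After examining all candidates, remove the vertices of the new pieces from $U$ and discard the other candidates.
\end{enumerate}
\item The \emph{route} of a non-terminal $v$ follows a shortest path inside its piece to the link, crosses the link, and continues in the same way until it reaches a terminal. Let $f(v)$ be this terminal and let $\rho(v)$ be the length of the route. For $a\in A$, put $f(a)=a$ and $\rho(a)=0$.
\item Form a graph $Q$ on $A$ as follows. Each edge $uv$ of $G$ with $f(u)\ne f(v)$ gives an edge $f(u)f(v)$ of length $\rho(u)+\ell(uv)+\rho(v)$. Among parallel edges, keep a shortest one. Sample a spanning tree $T$ of $Q$ by Theorem~\ref{thm:an}.
\item Return the graph $H$ formed by the terminals, the pieces, the links, and the edges of $G$ that correspond to edges of $T$.
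\end{enumerate}
\end{algo}

Steps 2(a) and 2(b) are the rounding of~\cite{AL}. A cluster from Step 2(b) has diameter and edge lengths at most $8D_rt$, and it is at distance at least $t$ from $A$. It therefore lies in $\cP$ by Definition~\ref{def:guard}. In particular it is $K_h$-minor free, as Step 2(c) requires, and every piece lies in $\cP$.

Each round removes at least the vertex of $U$ that minimizes $\delta$, since the next vertex on its shortest path to $A$ can serve as $y$. So there are at most $|V|$ rounds in total. A link leads to a terminal, to a lower layer, or to a piece from an earlier round of the same layer. Hence the routes are well defined. The graph $Q$ is connected because $G$ is.

\subsection{Main Lemma}

The following lemma provides the terminals. The second half of its proof is the shortcutting step of~\cite{AL}, phrased with fundamental cycles.

\begin{lemma}\label{lem:main}
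For every positive integer $\Lambda$, the graph $G$ has a $\Lambda$-guard set for the class of planar graphs with at most $3\Lambda g+1$ vertices.
\end{lemma}
\begin{proof}
View each $C_j$ as a circle of length $\ell(C_j)$, and divide it into $3\Lambda$ half-open arcs of equal length. From each arc that contains a vertex, put one vertex into $A$. Add one arbitrary vertex so that $A$ is non-empty. Then $|A|\le3\Lambda g+1$, and
\begin{equation}\label{eq:net}
d_G(v,A)<\frac{\ell(C_j)}{3\Lambda}\qquad\text{for every vertex $v$ of $C_j$}.
\end{equation}

Let $S$ be a connected subgraph whose diameter and edge lengths are at most $\Delta:=\Lambda\cdot d_G(S,A)$. If $\Delta=0$, then $S$ is a single vertex. Otherwise put $L=3\Delta$. If $\ell(C_j)\le L$, then by~\eqref{eq:net} every vertex of $C_j$ is at distance less than $d_G(S,A)$ from $A$. So $C_j$ is disjoint from $S$.

Take a shortest path tree of $S$ from any root. A fundamental cycle of this tree consists of one edge and parts of two root paths, so its length is at most $3\Delta=L$. It is therefore not $L$-inconsistent. Every cycle of $S$ is a mod $2$ sum of fundamental cycles, so $S$ has no $L$-inconsistent cycle. By Lemma~\ref{lem:planar}, $S$ is planar.
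\end{proof}

\subsection{Analysis of the Rounding}\label{sec:analysis}

Write $\beta=D_h$. An edge of $G[U]$ is \emph{lost} in a round if it belongs to no candidate of that round. An edge of $G$ is \emph{cut} if it belongs to no piece. For a non-terminal $v$, let $J(v)$ be the number of the round of its layer in which it leaves $U$.

\begin{lemma}\label{lem:round}
Fix $\theta$ and the outcomes of all earlier rounds of a layer. In the current round, each edge $e$ of $G[U]$ is lost with probability at most $\ell(e)/(4t)$, and each $v\in U$ leaves $U$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
The first claim is trivial if $\ell(e)\ge4t$. Otherwise, Steps 2(b) and 2(c) each separate the ends of $e$ with probability at most $\ell(e)/(8t)$.

For the second claim, take a shortest path from $v$ to $A$. Its length is less than $2t$, and $\delta$ decreases along it. Let $y$ be its first vertex outside $U$, so that $\delta(y)<2t$. The part of the path before $y$ lies in $G[U]$. By the first claim, with probability at least $1/2$ none of its edges is lost. In that case the candidate of $v$ contains the predecessor of $y$, and so it becomes a piece.
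\end{proof}

\begin{lemma}\label{lem:route}
For every vertex $v$, we have $\Exp[\rho(v)\mid\theta]\le40\beta\,\delta(v)$. Moreover, if $v\in V_i$ and $\mathcal F_j$ denotes $\theta$ together with the outcomes of the first $j$ rounds of $V_i$, then
\begin{equation}\label{eq:cond}
\Exp[\rho(v)\mid\mathcal F_j]\le10\beta t_i\,(j+4)\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\theta$. We prove~\eqref{eq:cond} by induction over the non-empty layers, from the lowest one up. The first claim is trivial for terminals, and for other vertices it is the case $j=0$, since $t_i\le\delta(v)$.

Let $a$ be the first vertex outside $V_i$ on the route of $v$. Before reaching $a$, the route visits pieces from strictly decreasing rounds, so it visits at most $J(v)$ of them. Each piece and its link contribute at most $8\beta t_i+2t_i\le10\beta t_i$. Thus
\[
\rho(v)\le10\beta t_i\,J(v)+\rho(a).
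\]
By Lemma~\ref{lem:round}, $\Exp[J(v)\mid\mathcal F_j]\le j+2$.

The vertex $a$ is determined by the random choices made for $V_i$. It is a terminal or lies in a lower layer. The route of any fixed such vertex depends only on the choices made for lower layers, and these are independent of the choices for $V_i$. So the induction hypothesis with $j=0$ gives
\[
\Exp[\rho(a)\mid\mathcal F_j]\le40\beta t_{i-1}=20\beta t_i.
\]
Adding the two bounds proves~\eqref{eq:cond}.
\end{proof}

The event that an edge is cut can be correlated with the lengths of the routes of its ends. The conditional bound~\eqref{eq:cond} lets us control their product.

\begin{lemma}\label{lem:cut}
For every edge $e=uv$,
\[
\Exp\big[\one[e\text{ is cut}]\cdot(\rho(u)+\rho(v))\big]\le300\beta\,\ell(e).
\]
\end{lemma}
\begin{proof}
Assume $\delta(u)\le\delta(v)$. Let $\mathcal D$ be the event that no layer contains both $u$ and $v$. It depends only on $\theta$. We claim that
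\[
\Pp[\mathcal D]\cdot\delta(v)\le3\ell(e).
\]
This is clear if $\delta(v)\le2\ell(e)$. Otherwise $\delta(u)\ge\delta(v)-\ell(e)>\delta(v)/2$, and
\[
\Pp[\mathcal D]\le\log_2\frac{\delta(v)}{\delta(u)}\le\frac{\ell(e)}{\delta(u)\ln2}\le\frac{3\ell(e)}{\delta(v)}.
\]
By Lemma~\ref{lem:route}, the event $\mathcal D$ contributes at most $\Pp[\mathcal D]\cdot80\beta\,\delta(v)\le240\beta\,\ell(e)$ to the expectation.

Now fix a value of $\theta$ for which $u,v\in V_i$, and put $t=t_i$. Let $\mathcal E_j$ be the event that both ends are in $U$ at the start of round $j$ and that $e$ is lost in this round. If $e$ is cut, then it is lost in the first round in which one of its ends leaves $U$. So some $\mathcal E_j$ occurs. By Lemma~\ref{lem:round},
\[
\Pp[\mathcal E_j\mid\theta]\le2^{1-j}\cdot\frac{\ell(e)}{4t}.
\]
The event $\mathcal E_j$ is determined by $\mathcal F_j$. By~\eqref{eq:cond}, the expectation conditioned on $\theta$ is at most
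\[
\sum_{j\ge1}2^{1-j}\cdot\frac{\ell(e)}{4t}\cdot20\beta t\,(j+4)=60\beta\,\ell(e).
\]
The two contributions add up to the stated bound.
\end{proof}

\begin{proposition}\label{prop:round}
Algorithm~\ref{alg:round} runs in polynomial time and returns a spanning subgraph $H\in\cP$. Its distortion is $O(h^2\sigma(|A|))$.
\end{proposition}
\begin{proof}
The running time follows from the bound on the number of rounds.

Contract every piece to a point. The links then form a forest, with one component for each terminal, and the edges taken from $T$ join these components into a tree. Hence $H$ is connected, and every edge of $H$ outside the pieces is a bridge. Every block of $H$ is thus a single edge or a subgraph of a piece. Since $\cP$ is addable, $H\in\cP$.

Each edge of $T$ is realized by a walk of the same length in $H$, made of two routes and one edge of $G$. So $d_H(a,b)\le d_T(a,b)$ for all $a,b\in A$.

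Consider an edge $e=uv$. If it is not cut, then $d_H(u,v)\le\ell(e)$. If it is cut, then
\[
d_H(u,v)\le\rho(u)+d_T(f(u),f(v))+\rho(v),
\qquad
d_Q(f(u),f(v))\le\rho(u)+\ell(e)+\rho(v).
\]
We take the expectation first over $T$ and then over Steps 1 and 2. With $\sigma=\sigma(|A|)$, Lemma~\ref{lem:cut} gives
\[
\Exp[d_H(u,v)]\le\sigma\,\ell(e)+(1+\sigma)\cdot300\beta\,\ell(e)=O(h^2\sigma)\cdot\ell(e).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:genus} and Corollary~\ref{cor:cuts}}

By Euler's formula, $K_r$ has Euler genus at least $(r-3)(r-4)/6$ for $r\ge3$. So $G$ is $K_r$-minor free for some $r=O(\sqrt g+1)$. Lemma~\ref{lem:main} with $\Lambda=8D_r=O(g+1)$ gives a guard set $A$ of size $O(g^2+1)$. We apply Proposition~\ref{prop:round} to the class of planar graphs, with $h=5$. The distortion is $O(\sigma(|A|))=O(\log g\log\log g)$. This proves the bound in Theorem~\ref{thm:genus}. Sampling without a drawing is treated in Section~\ref{sec:proofgeneral}.

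For Corollary~\ref{cor:cuts} we use the minimax argument of~\cite{Racke,AF}. Let $\alpha$ be the distortion just obtained. A \emph{routing} consists of a connected planar spanning subgraph $H$ and, for each $e\in E$, a path $P_e$ in $H$ between the ends of $e$. It defines capacities
\[
c_H(e')=\sum_{e:\,e'\in P_e}c(e).
\]
If $e$ crosses a cut, then so does $P_e$. So every cut has at least as much capacity in $H$ as in $G$.

For any positive lengths $\ell$, the embedding with shortest paths $P_e$ yields a routing with
\[
\sum_{e}c_H(e)\ell(e)\le\alpha\sum_ec(e)\ell(e).
\]
There are finitely many routings, so by continuity such a routing also exists for non-negative $\ell$. Taking $\ell(e)=p_e/c(e)$, we see that for every probability distribution $p$ on $E$, some routing satisfies $\sum_ep_e\,c_H(e)/c(e)\le\alpha$. By the minimax theorem, there is a random routing with $\Exp[c_H(e)]\le\alpha\,c(e)$ for all $e$.

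\section{Graphs with Few Disjoint Obstructions}\label{sec:general}

We now turn to Theorem~\ref{thm:general}. The rounding algorithm stays the same, and only Lemma~\ref{lem:main} has to be replaced.

\subsection{Proof Overview}

On a surface, shortcutting turns a non-planar subgraph of small diameter into a short cycle, and a short cycle can be covered by a few terminals. A general obstruction of small diameter may have no short witness. So we place terminals on the places where other obstructions can enter its neighborhood. In a graph with an excluded minor, these places lie on a few short paths.

We find these paths with the cop decomposition~\cite{And,AGGNT}. Its proof is short, and we include it.

\begin{lemma}\label{lem:cop}
Let $G$ be a connected weighted $K_r$-minor free graph. In polynomial time one can partition $V$ into sets $Y_1,\dots,Y_p$ with the following properties. Each $Y_i$ lies in one component $X_i$ of $G-(Y_1\cup\dots\cup Y_{i-1})$ and is the vertex set of a union of at most $r$ shortest paths of $G[X_i]$. Moreover, $X_i$ has neighbors in at most $r-2$ of the sets $Y_j$ with $j<i$.
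\end{lemma}
\begin{proof}
We keep each $Y_j$ connected and maintain the following invariant: for each component $X$ of the remaining graph, the sets $Y_j$ adjacent to $X$ are pairwise adjacent. Together with $X$ they form a clique minor, so there are at most $r-2$ of them.

To define $Y_i$, choose a component $X_i$ and a root in it. For each $Y_j$ adjacent to $X_i$, take a shortest path in $G[X_i]$ from the root to a vertex that has a neighbor in $Y_j$. Let $Y_i$ consist of the root and the vertices of these paths. A component of $G[X_i]-Y_i$ can be adjacent only to $Y_i$ and to sets that were adjacent to $X_i$. These sets are pairwise adjacent, so the invariant is preserved.
\end{proof}

Let $N(X_i)$ be the set of vertices outside $X_i$ that have a neighbor in $X_i$. For $z\in Y_i$ and $R>0$, let $\Gamma(z,R)$ be the set of all $y\in Y_i\cup N(X_i)$ that can be reached from $z$ by a path of length at most $2R$ whose vertices, except possibly $y$, lie in $X_i$.

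\begin{lemma}\label{lem:gate}
For every positive integer $\Lambda$, one can find in polynomial time a set $M(z,R)$ of at most $r^2(8\Lambda+1)$ vertices such that $d_G(y,M(z,R))<R/(2\Lambda)$ for all $y\in\Gamma(z,R)$.
\end{lemma}
\begin{proof}
The set $\Gamma(z,R)$ is contained in the union of $Y_i$ and the earlier sets $Y_j$ adjacent to $X_i$. So it is covered by at most $r^2$ of the paths in Lemma~\ref{lem:cop}.

Let $P$ be one of these paths, and say it belongs to $Y_j$. We have $X_i\subseteq X_j$. This is trivial for $j=i$. For $j<i$, it holds because $X_i$ is connected, avoids $Y_1,\dots,Y_{j-1}$, and has a neighbor in $Y_j$. Hence any two vertices of $\Gamma(z,R)$ on $P$ are joined through $z$ by a walk of length at most $4R$ in $G[X_j]$. Since $P$ is a shortest path of $G[X_j]$, all these vertices lie on a subpath of length at most $4R$.

Cover this subpath by $8\Lambda+1$ half-open intervals of length $R/(2\Lambda)$. From each interval that contains a vertex, put one vertex into $M(z,R)$.
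\end{proof}

\subsection{Choosing the Terminals}

\begin{algo}\label{alg:guard}
\emph{Input:} a connected weighted $K_r$-minor free graph $G$, an addable class $\cP$, and a positive integer $\Lambda$.
\emph{Output:} a $\Lambda$-guard set $A$ for $\cP$.

Compute the partition of Lemma~\ref{lem:cop}, and let $A$ consist of one arbitrary vertex. Go through the \emph{scales} $R=2^s$, $s\in\ZZ$, with $\min_e\ell(e)\le R\le2\sum_e\ell(e)$, in increasing order. At each scale, for $i=p,p-1,\dots,1$ and for each $z\in Y_i$, do the following.
\begin{enumerate}
\item Let $W=\{v:d_G(v,A)\ge R/(2\Lambda)\}$, for the current set $A$. If $z\notin W$, skip $z$.
\item Let $B$ be the set of vertices within distance $R$ of $z$ in the graph $G[X_i\cap W]$.
\item If $G[B]\notin\cP$, call $B$ \emph{selected}, and add $z$ and all of $M(z,R)$ to $A$.
\end{enumerate}
\end{algo}

The number of scales is polynomial in the input size. Membership in a fixed minor-closed class can be tested in polynomial time~\cite{RS13,RS20}. So for fixed $\cP$ the algorithm runs in time polynomial in the input size and $\Lambda$.

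\begin{lemma}\label{lem:guard}
Algorithm~\ref{alg:guard} returns a $\Lambda$-guard set for $\cP$. If $G$ does not have $k$ pairwise vertex-disjoint subgraphs outside $\cP$, then $|A|=O(kr^2\Lambda\log\Lambda)$.
\end{lemma}
\begin{proof}
Let $A$ be the final set, and let $S$ be a connected subgraph with $\diam(S)\le\Lambda\cdot d_G(S,A)$. Single vertices are in $\cP$, so assume that $S$ has an edge. Choose the scale $R$ with $R/2<\diam(S)\le R$. Then $d_G(S,A)>R/(2\Lambda)$. Since $A$ only grows, $V(S)\subseteq W$ throughout scale $R$.

Let $i$ be the least index such that $S$ meets $Y_i$, and let $z\in V(S)\cap Y_i$. As $S$ is connected, $V(S)\subseteq X_i$. So when $z$ is processed at scale $R$, we have $V(S)\subseteq B$. This set $B$ is not selected, because $z\notin A$. Therefore $G[B]\in\cP$, and hence $S\in\cP$. This proves that $A$ is a guard set.

To bound $|A|$, we first show that two sets selected at the same scale $R$ are disjoint. Let $B$, with center $z\in Y_i$, be selected before $B'$, with center $z'\in Y_{i'}$. Then $i'\le i$. Suppose that $v\in B\cap B'$. Walk from $z$ to $v$ inside $B$, and then from $v$ to $z'$ inside $B'$, with each part of length at most $R$. The first part lies in $X_i$. There are two cases for the second part.
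\begin{itemize}
\item It leaves $X_i$. Then its first vertex outside $X_i$ belongs to $B'\cap\Gamma(z,R)$.
\item It stays in $X_i$. Then $z'\in X_i$, which forces $i'=i$. So $z'\in B'\cap\Gamma(z,R)$.
\end{itemize}
In both cases $B'$ meets $\Gamma(z,R)$. But by Lemma~\ref{lem:gate}, no vertex of $\Gamma(z,R)$ remains in $W$ at this scale once $B$ has been selected. This contradicts $B'\subseteq W$.

Next let $q=\lceil\log_2\Lambda\rceil+2$. Suppose that $B$ is selected at scale $R$ and $B'$ at a scale $R'\ge2^qR$. The center of $B$ was added to $A$, so from then on every vertex of $B$ is within distance $R<R'/(2\Lambda)$ of $A$. Thus $B$ and $B'$ are disjoint.

It follows that the sets selected at the scales $2^s$, with $s$ in one residue class modulo $q$, are pairwise disjoint. Each of them induces a subgraph outside $\cP$. So fewer than $kq$ sets are selected in total, and each adds at most $r^2(8\Lambda+1)+1$ terminals.
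\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proofgeneral}

Put $r=kh$. A $K_r$ minor in $G$ would give $k$ disjoint subgraphs that each have a $K_h$ minor, and none of these is in $\cP$. So $G$ is $K_r$-minor free. Lemma~\ref{lem:guard} with $\Lambda=8D_r$ gives a guard set of size $(kh)^{O(1)}$. Proposition~\ref{prop:round} now proves the first part.

For the second part, run Steps 1--3 of Algorithm~\ref{alg:round}. Sample a tree $T$ for the metric $(A,d_G)$ by Theorem~\ref{thm:frt}. Let $H$ be the union of $T$, the pieces and the links, where $T$ shares only the terminals with the rest. Every edge outside the pieces is again a bridge, so $H\in\cP$.

A path in $H$ between vertices of $V$ consists of edges of $G$ and paths of $T$ between terminals. Hence $d_H\ge d_G$ on $V$. For every edge $uv$ we have
\[
d_G(f(u),f(v))\le\rho(u)+\ell(uv)+\rho(v).
\]
So the calculation in Proposition~\ref{prop:round} applies with $O(\log|A|)$ in place of $\sigma$, and the distortion is $O(h^2\log(kh))$. This completes the proof of Theorem~\ref{thm:general}.

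Euler genus is additive over connected components (see~\cite{MT}). A graph of Euler genus at most $g$ therefore has no $g+1$ disjoint non-planar subgraphs. The first part of Theorem~\ref{thm:general}, with $h=5$ and $k=g+1$, gives the sampling algorithm claimed in Theorem~\ref{thm:genus}. It uses planarity tests, but no drawing of $G$.

For completeness, we record the standard expander lower bound in our setting; compare~\cite{Bartal,BLS}.

\begin{proposition}\label{prop:lower}
Let $\cP$ be an addable class with $K_h\notin\cP$. There are arbitrarily large $k$ and graphs without $k$ disjoint subgraphs outside $\cP$ whose stochastic embeddings into $\cP$ all have distortion $\Omega(h^{-2}\log k)$.
\end{proposition}
\begin{proof}
Let $G$ be a cubic expander on $k$ vertices with unit lengths. It satisfies the packing condition, since single vertices are in $\cP$. Take an embedding with distortion $\alpha$, sample its host graph, and partition the host by Theorem~\ref{thm:ldd} with $\Delta=\frac12\log_2k$.

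Since $d_H\ge d_G$, each part contains $O(\sqrt k)$ vertices of $G$. By expansion, a constant fraction of the edges of $G$ have their ends in different parts. On the other hand, summing along a shortest path of the host shows that each edge of $G$ is separated with probability at most $D_h\alpha/\Delta$. Hence $\alpha=\Omega(\Delta/D_h)$.
\end{proof}

\section{Discussions and Open Problems}

Both theorems reduce an embedding problem to finding a low stretch spanning tree on polynomially many terminals. For fixed $\cP$, the reduction loses only a constant factor. We have not removed the $\log\log$ factor that comes from the spanning tree. Doing so for planar subgraphs would in particular give every $n$-vertex graph a random planar spanning subgraph with distortion $O(\log n)$. Is this easier than the same bound for spanning trees?

The factor $h^2$ in Theorem~\ref{thm:general} comes from the second decomposition in each round. Conroy and Filtser~\cite{CF} obtained the optimal parameter $O(\log h)$ for decompositions with weak diameter. Our routes must stay inside the pieces, so we need strong diameter. Can the dependence on $h$ be made polylogarithmic?

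\end{document}
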